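\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ord}{{\cal O}}
\newcommand{\Ham}{{\cal H}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{A Hierarchical Fortuin-Kasteleyn Representation and
Exact Linear-Time Monte Carlo Methods for Long-Range Interacting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A hierarchical Fortuin-Kasteleyn representation is constructed for $N$-site
systems whose interactions are smooth and decay as $r^{-\alpha}$ with any
$\alpha>0$, including dipolar and Coulomb systems. It yields unbiased formulae
for internal energy and heat capacity, and an exact replica exchange step, each
of expected cost $\Ord(N)$. The statistical losses known from the stochastic
cutoff method can be made arbitrarily small, uniformly in $N$. The same hierarchy
generates the exact trajectory of the ordinary Metropolis algorithm. The expected
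amortized time per trial move is $\Ord(1)$ for sequential sweeps and
$\Ord(\log\log N)$ for an arbitrary order of sites, whereas existing hierarchical
methods take $\Ord(\log N)$. All the bounds are derived analytically and hold for
every configuration.
\end{abstract}
\maketitle

\section{Introduction}

When all $N$ elements of a system interact with one another, a direct Monte Carlo
(MC) sweep takes $\Ord(N^2)$ operations. So does one evaluation of the energy,
which is needed for thermodynamic measurements and for the replica exchange
method~\cite{HN}. Ideally, all these tasks would take $\Ord(N)$ operations, as
they do for short-range forces, with no systematic error and no loss of
statistical efficiency. This is hardest to achieve for frustrated interactions
that decay as $r^{-\alpha}$ with $\alpha$ not exceeding the dimension $d$.
Dipolar and Coulomb forces in three dimensions are of this kind.

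The stochastic cutoff (SCO) method of Sasaki and Matsubara~\cite{SM} removes most
interactions at random by Mak's stochastic potential switching (SPS)
algorithm~\cite{Mak}. Sasaki~\cite{Sasaki} recast the method as a generalized
Fortuin-Kasteleyn (FK) representation~\cite{FK,ES}. From it he obtained formulae
for the energy, the heat capacity and the exchange probability that involve only
the surviving bonds. Their cost is $\Ord(N)$ for $\alpha>d$, but $\Ord(N\log N)$
for $\alpha=d$ and $\Ord(N^{2-\alpha/d})$ for $\alpha<d$. They also lose
efficiency. In his dipolar test the heat capacity needed 16 times as many
measurements as usual, and the exchange probability decreased. Related formulae
were given by Fukui and Todo~\cite{FT} for a cluster algorithm. For translation
invariant couplings on a lattice, the energy can be computed without noise in
$\Ord(N\log N)$ time~\cite{KL}.

Much of the other work concerns the update itself. The cell-veto and clock
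methods~\cite{KK,MTD,TK} can decide a move in constant time, but they use a
factorized filter whose acceptance rate is below that of Metropolis.
Auxiliary-field methods~\cite{MR} are local, but they are tied to the Coulomb
interaction and have a different dynamics. Multipole and kernel-splitting
methods~\cite{SGM,Gao} take $\Ord(\log N)$ time per move at a fixed truncation
error. M\"uller {\it et al.}~\cite{MCSJ} reproduce the Metropolis trajectory
exactly, by refining bounds on the energy change until the move is decided. Their
measured cost is $\Ord(\log N)$ per move. The predecision scheme of M\"uller and
Janke~\cite{MJ} is also exact, and reaches $\Ord(1)$ per move for $\alpha>2d$.

Here we obtain the following results for smooth interactions with any $\alpha>0$.
The symbol $J$ denotes the coupling strength and $\beta$ the inverse temperature.
The exponent $\rho>1$ and the tolerance $0<\eps\le1/\beta$ may be chosen freely.
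\begin{itemize}
\item[1)] There is an unbiased energy estimator of expected cost
$\Ord(N(1+J/\eps)^{1/\rho})$ whose variance in any given configuration is at most
$\eps^2N/2$. It comes with an exact formula for the heat capacity.
\item[2)] At the same cost, a replica exchange can be attempted with exact
detailed balance. For every pair of configurations, its acceptance probability is
at least $1-\eps|\Delta\beta|\sqrt N/2$ times that of the usual method.
\item[3)] The Metropolis trajectory can be generated exactly in expected time
$\Ord(N(1+\beta J)^{1/\rho})$ per sequential sweep. For a random or arbitrary
order of sites, the expected amortized time per move is
$\Ord((1+\beta J)^{1/\rho}+\log\log N)$.
\end{itemize}
The tolerance $\eps$ controls only noise; it introduces no bias.

Several ingredients are borrowed. The expansions are those of the fast multipole
method~\cite{GR}, with an accuracy that increases with distance, as in
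variable-order panel clustering~\cite{Sauter}. Poisson bond variables come from
Ref.~\cite{FT}, and their adjustable offset from Poisson
minibatching~\cite{ZD,ZCD}. Subtracting an approximation before subsampling is
known in statistics~\cite{Cornish,Deng}. Deciding a move from bounds is the idea
of Refs.~\cite{MCSJ,MJ}. Delayed updating of distant fields has been used as an
approximation~\cite{JSM}, and the buffering of small updates is a known device
for dynamic partial sums~\cite{Dietz}. Our contribution is a hierarchy in which
the errors due to both truncation and delay fall off faster than the work needed
to remove them grows, together with the three bounds that follow from it.

Section~\ref{sec:rep} constructs the representation.
Sections~\ref{sec:EC}, \ref{sec:rex} and \ref{sec:update} establish results 1),
2) and 3), respectively. Section~\ref{sec:scope} treats short-range forces,
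moving particles and periodic boundaries, and \S\ref{sec:summary} gives a summary
and states the limitations.

\section{Hierarchical Reformulation of the SPS Algorithm}
\label{sec:rep}

\subsection{Model}

We divide an open or periodic box of side $L$, a power of two, into $N=L^d$ unit
cubes called sites. The state $S_i$ of site $i$ specifies a point $x_i$ in that
cube and a vector $q_i\in\mathbb R^m$ with $|q_i|\le1$. For a spin system, $x_i$
is fixed and $q_i$ is the spin. Two cubes of equal size are {\it adjacent} if
they coincide or touch. The Hamiltonian is
\begin{equation}
\Ham=U+\sum_{i<j}V_{ij},\qquad V_{ij}=q_i\cdot K(x_i,x_j)\,q_j ,
\label{eq:H}
\end{equation}
except that $V_{ij}=0$ for adjacent sites. Their interaction is included in $U$,
an arbitrary energy of finite range. We assume that $K(x,y)=K(y,x)^{\rm T}$ and
that
\begin{equation}
\|\partial^\nu K(x,y)\|\le \kappa_\nu J\,|x-y|^{-\alpha-|\nu|}
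\qquad(|x-y|\ge1).
\label{eq:smooth}
\end{equation}
Here $\nu$ is a multi-index for the $2d$ coordinates, and the constants
$\kappa_\nu$ do not depend on $L$. Distances are measured in the maximum norm, on
the torus if the box is periodic. Only finitely many derivatives will be used.
Since Eq.~(\ref{eq:smooth}) remains true when $\alpha$ is lowered, we may take
$0<\alpha\le d$.

An arithmetic operation, an elementary function, a memory access, a uniform
random number, and an evaluation of $K$ or of one of its derivatives each count
as one operation. Constants in $\Ord(\cdot)$, and the constants $A_1,A_2,A_3$
below, depend only on $d,m,\alpha,\rho,\kappa_\nu$ and the range of $U$.

In the SPS algorithm each $V_{ij}$ is replaced by a freely chosen potential
$\tilde V_{ij}$, apart from a random set of bonds that compensates for the
difference. The SCO method takes $\tilde V_{ij}=0$. We instead choose
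$\tilde V_{ij}$ so that $V_{ij}-\tilde V_{ij}$ decays rapidly, while
$\sum\tilde V_{ij}$ can still be evaluated in linear time.

\subsection{Choice of the potentials $\tilde V_{ij}$}
\label{sec:choice}

We fix $\rho>1$ and set
\begin{equation}
b=\frac{\alpha}{1+\rho},\quad \eta=\frac{b}{5d},\quad
p=\left\lceil\frac{d(1+\eta)(1+\rho)}{\eta}\right\rceil .
\label{eq:par}
\end{equation}
Starting from $\ell_0=0$, we define
\begin{equation}
\ell_{k+1}=\min\{\log_2L,\ \lfloor(1+\eta)\ell_k\rfloor+1\},
\end{equation}
and stop at the first index $\Lambda$ with $\ell_\Lambda=\log_2L$. We have
$\ell_1=1$, and every later step but the last multiplies $\ell_k$ by at least
$1+\eta$. Therefore
\begin{equation}
\Lambda=\Ord(\log\log N).
\label{eq:Lambda}
\end{equation}

The box is partitioned into {\it $k$-cells} of side $R_k=2^{\ell_k}$, and into
smaller {\it $k$-patches} of side $r_k=2^{\lfloor(1-\eta)\ell_k\rfloor}$. Each of
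the two families of partitions is nested. We write $c_k(i)$ for the $k$-patch
that contains site $i$. Patches with different $k$ are regarded as distinct
objects. For $0\le k<\Lambda$,
\begin{equation}
2R_k\le R_{k+1}\le2R_k^{1+\eta},\quad
\tfrac12R_k^{1-\eta}<r_k\le R_k^{1-\eta}.
\label{eq:scales}
\end{equation}
A $(k+1)$-cell contains $\Omega_k=R_{k+1}^d$ sites and $M_k=(R_{k+1}/r_k)^d$
$k$-patches. We also put $B_k=R_k^b$, so that $1\le B_k\le\Omega_k$. Both $B_k$
and $\Omega_k$ grow at least geometrically. Equation~(\ref{eq:scales}) gives
$M_k^2\le16^dR_k^{4d\eta}=16^dB_k^{4/5}$, and hence
\begin{equation}
\sum_k\frac{M_k^2}{\Omega_k}\le\sum_k\frac{M_k^2}{B_k}=\Ord(1),
\qquad \sum_k\frac1{r_k}=\Ord(1).
\label{eq:sums}
\end{equation}

A pair of sites has {\it level} $k$ if its $(k+1)$-cells are adjacent but its
$k$-cells are not. The $0$-cells are the sites, the $\Lambda$-cell is the whole
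box, and adjacent cells have adjacent parents. Thus every nonadjacent pair has
exactly one level. A site belongs to at most $3^d\Omega_k$ pairs of level $k$.
Two $k$-patches are {\it partners} if the pairs of sites joining them have level
$k$. A $k$-patch has at most $3^dM_k$ partners, all at a distance of at least
$R_k$.

For partners $c$ and $c'$, let $\tilde K(x,y)$ on $c\times c'$ be the Taylor
polynomial of $K$ of total degree $p-1$ about the two centers. By Taylor's
theorem and Eq.~(\ref{eq:smooth}),
\begin{equation}
\|K-\tilde K\|=\Ord(Jr_k^pR_k^{-\alpha-p})=\Ord(JR_k^{-\alpha-\eta p}).
\label{eq:Taylor}
\end{equation}
Since $\eta p\ge d(1+\eta)(1+\rho)$ and $R_k^{d(1+\eta)}\ge2^{-d}\Omega_k$, we
obtain
\begin{equation}
\|K-\tilde K\|\le w_k\equiv A_1J\,\Omega_k^{-1-\rho},\quad
\|\tilde K\|=\Ord(JR_k^{-\alpha}).
\label{eq:wk}
\end{equation}
Summing a geometric series, we find for every $t\ge1$ that
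\begin{equation}
\sum_{k:\,\Omega_k>t}3^d\Omega_kw_k\le A_2J\,t^{-\rho},
\qquad A_2=2\cdot3^dA_1 .
\label{eq:tail}
\end{equation}

The polynomials are handled through the moments
\begin{equation}
\mu_c=\Bigl(\sum\nolimits_{j\in c}x_j^\nu\,q_j\Bigr)_{|\nu|<p}.
\end{equation}
The field that $c'$ produces in its partner $c$ through $\tilde K$ is a
polynomial in $x$ that depends linearly on $\mu_{c'}$. We write it as
\begin{equation}
\sum\nolimits_{j\in c'}\tilde K(x,x_j)q_j=(T_{cc'}\mu_{c'})(x).
\label{eq:T}
\end{equation}
The matrix $T_{cc'}$ has a fixed size and is computed in $\Ord(1)$ time from
derivatives of $K$. The moments of a patch are the sums of those of its
subpatches. There are $\sum_kNr_k^{-d}$ patches and at most
$3^dN\sum_kM_k^2/\Omega_k$ ordered pairs of partners. By Eq.~(\ref{eq:sums}), all
the moments and all the polynomials (\ref{eq:T}) are therefore obtained in
$\Ord(N)$ time.

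Given $\eps$, we set $t_\eps=\max\{1,(A_2J/\eps)^{1/\rho}\}$. A level $k$ and its
pairs are called {\it far} if $\Omega_k>t_\eps$. We choose
\begin{equation}
\tilde V_{ij}=\begin{cases}
q_i\cdot\tilde K(x_i,x_j)q_j&\text{for far pairs},\\
V_{ij}&\text{otherwise},
\end{cases}
\end{equation}
and write $\tilde\Ham=U+\sum_{i<j}\tilde V_{ij}$. From now on the letter $e$ runs
over the unordered far pairs. We put $W_e=V_e-\tilde V_e$, and $w_e=w_k$ if $e$
has level $k$. Equations~(\ref{eq:wk}) and (\ref{eq:tail}) give
\begin{equation}
\Ham=\tilde\Ham+\sum_eW_e,\quad |W_e|\le w_e,\quad
\sum_ew_e\le\frac{\eps N}{2}.
\label{eq:split}
\end{equation}
Only $\Ord(Nt_\eps)$ pairs are not far, and each pair of partners contributes a
bilinear form in its moments. Hence $\tilde\Ham$ is computed in
$\Ord(Nt_\eps)=\Ord(N(1+J/\eps)^{1/\rho})$ time.

\subsection{Representation of the partition function}

To each far pair we attach a graph variable $n_e=0,1,2,\dots$ and a rate
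\begin{equation}
a_e(S,\beta)=2w_e/\eps-\beta W_e(S).
\end{equation}
Because $\beta\eps\le1$,
\begin{equation}
w_e/\eps\le a_e\le3w_e/\eps .
\label{eq:abound}
\end{equation}
The exponential series gives
$e^{-2w_e/\eps}\sum_{n}a_e^{n}/n!=e^{-\beta W_e}$. We thus arrive at the
hierarchical FK representation
\begin{align}
Z&={\rm Tr}_{S}\sum\nolimits_{\{n_e\}}\omega(S,n;\beta),\nonumber\\
\omega(S,n;\beta)&=e^{-\beta\tilde\Ham(S)}
\prod_e e^{-2w_e/\eps}\,\frac{a_e(S,\beta)^{n_e}}{n_e!}.
\label{eq:FK}
\end{align}
Under this weight $S$ has the Boltzmann distribution of $\Ham$. For a given $S$,
the $n_e$ are independent Poisson variables with means $a_e$.

Such a graph is drawn by thinning. For each far level $k$ we generate a Poisson
number of candidates with mean $3^{d+1}N\Omega_kw_k/\eps$, and treat each one as
follows.
\begin{itemize}
\item[(a)] Choose uniformly a site $i$, an offset in $\{-1,0,1\}^d$, and a site
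$j$ in the $(k+1)$-cell that lies at this offset from the one containing $i$.
Discard the candidate if the offset leads out of an open box, or if an earlier
offset in a fixed ordering leads to the same cell.
\item[(b)] If $i<j$ and $e=\{i,j\}$ has level $k$, increase $n_e$ by one with
probability $\eps a_e/(3w_k)$.
\end{itemize}
Step (a) proposes each ordered pair of level $k$ an independent Poisson number of
times with mean $3w_k/\eps$. Step (b) reduces the mean to $a_e$. By
Eq.~(\ref{eq:tail}), the expected total number of candidates is at most $3N$. The
graph is stored as the list of retained candidates, so the sums and products
below take $\Ord(N)$ expected time.

In contrast to the SCO method, we draw a fresh graph for each measurement or
exchange attempt and then discard it. The graph never constrains the local
updates.

\section{Formulae for Internal Energy and Heat Capacity}
\label{sec:EC}

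\subsection{Estimators}

Following Refs.~\cite{Sasaki,FT}, we differentiate the weight with respect to
$\beta$, keeping $\eps$ fixed:
\begin{align}
\hat E&\equiv-\frac{\partial\ln\omega}{\partial\beta}
=\tilde\Ham+\sum_en_e\frac{W_e}{a_e},\label{eq:Ehat}\\
\hat v&\equiv\frac{\partial\hat E}{\partial\beta}
=\sum_en_e\frac{W_e^2}{a_e^2}.
\end{align}
Let $[\cdots]_S$ and ${\rm Var}_S$ denote the mean and the variance over the
graph at fixed $S$. Since $n_e$ has mean and variance $a_e$,
\begin{equation}
[\hat E]_S=\Ham(S),\quad
{\rm Var}_S\hat E=[\hat v]_S=v(S)\equiv\sum_e\frac{W_e^2}{a_e}.
\label{eq:cond}
\end{equation}
In particular $[\hat E^2-\hat v]_S=\Ham^2$. The internal energy and the heat
capacity are therefore given exactly by
\begin{equation}
E=\langle\hat E\rangle,\qquad
C=k_{\rm B}\beta^2\bigl(\langle\hat E^2\rangle-\langle\hat E\rangle^2
-\langle\hat v\rangle\bigr).
\label{eq:EC}
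\end{equation}
Equations~(\ref{eq:split}) and (\ref{eq:abound}) show that, for every $S$,
\begin{equation}
v(S)\le\eps\sum\nolimits_ew_e\le\eps^2N/2 .
\label{eq:v}
\end{equation}
This proves result 1).

\subsection{Statistical error}

Let $\sigma^2$ be the thermal variance of $\Ham$. As in Ref.~\cite{Sasaki}, we
judge the heat capacity measurement by the observable
$\hat C=(\hat E-E)^2-\hat v$, whose mean is $\sigma^2$.
Appendix~\ref{app:var} shows that
\begin{align}
[\hat C]_S&=(\Ham-E)^2,\nonumber\\
{\rm Var}_S\hat C&=4(\Ham-E)^2v+2v^2 .
\label{eq:VarC}
\end{align}

Suppose that $\eps^2\le2\delta\sigma^2/N$, so that $v\le\delta\sigma^2$, and
average over $N_{\rm m}$ measurements in a stationary run. Given the trajectory,
the graph noises have mean zero and are independent. Their variances thus add to
the mean square error of the averages that one would form with the exact energy,
whatever the autocorrelation of the trajectory. The added terms are at most
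\begin{equation}
\frac{\delta\,\sigma^2}{N_{\rm m}}\ \ \text{for }\hat E,\qquad
\frac{(4\delta+2\delta^2)\,\sigma^4}{N_{\rm m}}\ \ \text{for }\hat C .
\end{equation}
If the heat capacity per site stays above a positive constant, any prescribed
$\delta$ is reached with an $\eps$ independent of $N$, and hence in $\Ord(N)$
time.

The SCO estimator behaves differently. Let $V_{ij}^*$ be the upper bound on
$V_{ij}$ used there, and let $u_{ij}=V_{ij}^*-V_{ij}$. A bond survives with
probability $1-e^{-\beta u_{ij}}$, and it then contributes
$-u_{ij}/(1-e^{-\beta u_{ij}})$ to the energy~\cite{Sasaki}. The counterpart of
$v$ is
\begin{equation}
v_{\rm SCO}=\sum_{i<j}\frac{u_{ij}^2}{e^{\beta u_{ij}}-1}
\ge\sum_{i<j}\Bigl(\frac{u_{ij}}{\beta}-\frac{u_{ij}^2}{2}\Bigr),
\end{equation}
where we used $z/(e^z-1)\ge1-z/2$. Consider the three-dimensional purely dipolar
system, in which $V_{ij}^*\propto r_{ij}^{-3}$ and $u_{ij}\le2V_{ij}^*$. There
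$\sum u_{ij}^2=\Ord(N)$, while $\sum V_{ij}^*$ grows as $N\log N$. Moreover
$E\le0$, since $E$ vanishes at $\beta=0$ and decreases with $\beta$. Hence
$\langle v_{\rm SCO}\rangle/N$ diverges at least as $\log N$. The noise per site
seen in Ref.~\cite{Sasaki} thus grows without bound with the system size.

Tuning Poisson rates while keeping $\tilde V_{ij}=0$ does not cure this. For any
rates, the Cauchy-Schwarz inequality gives
$v\sum a_{ij}\ge(\sum|V_{ij}|)^2$. For Ising spins with couplings of magnitude
$Jr^{-\alpha}$, the bound (\ref{eq:v}) would then require at least of order
$N(\log N)^2$ bonds for $\alpha=d$, and $N^{3-2\alpha/d}$ bonds for $\alpha<d$.

\section{A Formula for the Replica Exchange MC Method}
\label{sec:rex}

Consider configurations $S$ and $S'$ at inverse temperatures
$\beta,\beta'\le1/\eps$, and write $\Delta\beta=\beta-\beta'$. The usual
method~\cite{HN} exchanges them with probability $\min(1,X_{\rm B})$, where
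\begin{equation}
X_{\rm B}=\exp\{\Delta\beta\,[\Ham(S)-\Ham(S')]\}.
\end{equation}
We draw graphs $n$ and $n'$ for the two replicas, using the same $\eps$. As in
Ref.~\cite{Sasaki}, we then propose to exchange each configuration together with
its graph. The proposal is accepted with probability $\min(1,X)$, where $X$ is
the ratio of the weights (\ref{eq:FK}):
\begin{align}
X={}&e^{\Delta\beta[\tilde\Ham(S)-\tilde\Ham(S')]}\nonumber\\
&\times\prod_e\left[\frac{a_e(S,\beta')}{a_e(S,\beta)}\right]^{n_e}
\left[\frac{a_e(S',\beta)}{a_e(S',\beta')}\right]^{n_e'}.
\label{eq:X}
\end{align}
The expected cost is $\Ord(Nt_\eps)$. We now show that the acceptance probability
$P_{\rm ex}(S,S')$, averaged over the two graphs, obeys detailed balance and
satisfies
\begin{equation}
1-\frac{\eps|\Delta\beta|\sqrt N}{2}\le
\frac{P_{\rm ex}(S,S')}{\min(1,X_{\rm B})}\le1 .
\label{eq:Pex}
\end{equation}

Let $\pi_0(n,n')$ be the law of the two graphs, and let $\pi_1(n,n')$ be their
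law when the temperatures are interchanged. The weight $\omega$ equals
$e^{-\beta\Ham}$ times the conditional law of the graph. Thus
$X=X_{\rm B}\pi_1/\pi_0$, and
\begin{equation}
P_{\rm ex}=\sum\nolimits_{n,n'}\min(\pi_0,X_{\rm B}\pi_1).
\label{eq:Pex2}
\end{equation}
The reverse exchange is accepted with probability
$\sum\min(\pi_1,\pi_0/X_{\rm B})=P_{\rm ex}/X_{\rm B}$. This is the detailed
balance condition for the original Hamiltonian.

The upper bound in Eq.~(\ref{eq:Pex}) is immediate from Eq.~(\ref{eq:Pex2}). For
the lower bound we use a comparison that is familiar from other
auxiliary-variable samplers~\cite{Wang}:
\begin{align}
\frac{P_{\rm ex}}{\min(1,X_{\rm B})}&\ge\sum\min(\pi_0,\pi_1)
=1-\tfrac12\sum|\pi_0-\pi_1|\nonumber\\
&\ge1-\Bigl[1-\Bigl(\sum\sqrt{\pi_0\pi_1}\Bigr)^2\Bigr]^{1/2}.
\label{eq:TV}
\end{align}
The last step is the Cauchy-Schwarz inequality applied to
$|\sqrt{\pi_0}-\sqrt{\pi_1}|\,(\sqrt{\pi_0}+\sqrt{\pi_1})$. For two Poisson laws
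with means $a$ and $a'$, the sum of the geometric means of the probabilities is
$\exp[-(\sqrt a-\sqrt{a'})^2/2]$. Hence
$(\sum\sqrt{\pi_0\pi_1})^2=e^{-\Gamma}$, where $\Gamma$ is the sum of
$(\sqrt{a_e(\beta)}-\sqrt{a_e(\beta')})^2$ over $e$ and over both replicas. By
Eq.~(\ref{eq:abound}), each term satisfies
\begin{equation}
\frac{(\Delta\beta\,W_e)^2}{(\sqrt{a_e(\beta)}+\sqrt{a_e(\beta')})^2}
\le\frac{(\Delta\beta)^2\eps\,w_e}{4}.
\end{equation}
Equation~(\ref{eq:split}) now gives $\Gamma\le(\Delta\beta)^2\eps^2N/4$. Since
$1-e^{-\Gamma}\le\Gamma$, Eq.~(\ref{eq:Pex}) follows. This proves result 2).

For the customary spacing $|\Delta\beta|\le\gamma/\sqrt N$, any
$\eps\le2\delta/\gamma$ keeps the relative loss below $\delta$ at all sizes.
Suppose also that local moves and exchange attempts are selected at random, so
that the whole chain is reversible. Every off-diagonal transition probability is
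then at least $1-\delta$ times its value in the usual method. The same therefore
holds for the Dirichlet form and for the spectral gap.

\section{Exact Metropolis Updates}
\label{sec:update}

It remains to generate the configurations. We allow trial moves that change one
or two sites. After a proposal has been made, the Metropolis rule draws a
threshold $\tau=-\beta^{-1}\ln u$, with $u$ uniform on $(0,1)$, and accepts if
$\Delta\Ham\le\tau$. For a move $S_i\to S_i'$,
\begin{equation}
\Delta\Ham=\Delta U+q_i'\cdot\phi_i(x_i')-q_i\cdot\phi_i(x_i),
\label{eq:dH}
\end{equation}
where $\phi_i(x)=\sum_jK(x,x_j)q_j$ and $j$ runs over the sites not adjacent to
$i$. If a second site $j$ changes, we add the two analogous field terms for $j$
and the correction
\begin{equation}
V_{ij}(S_i',S_j')-V_{ij}(S_i',S_j)-V_{ij}(S_i,S_j')+V_{ij}(S_i,S_j).
\end{equation}
Thus $\Delta\Ham$ follows in $\Ord(1)$ time from at most four field values in the
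current configuration. We write $\phi_{i,k}$ for the contribution of level $k$ to
$\phi_i$, and $\tilde\phi_{i,k}$ for the same sum with $\tilde K$ in place of
$K$.

\subsection{Delayed updating of the fields}

An accepted change of one site is called an {\it event}. It changes the moments
of the patches containing the site by the increment
$(x_i'^{\,\nu}q_i'-x_i^\nu q_i)_{|\nu|<p}$. An accepted move of two sites counts
as two successive events. We store the following data, which occupy $\Ord(N)$
memory.
\begin{itemize}
\item A pointer to one site.
\item For each patch $c$, a polynomial $F_c$ and an increment $\Delta\mu_c$.
\item For each $(k+1)$-cell, a counter and a list of $k$-patches. A flag on each
patch prevents repeated entries.
\item For each level $k$, a polynomial $G_k$ and a register, which contains a sum
of increments and a count of events. We set $G_\Lambda=0$.
\end{itemize}
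Initially $F_c=\sum_{c'}T_{cc'}\mu_{c'}$, summed over the partners of $c$, and
$G_k=F_{c_k(i)}+G_{k+1}$, where $i$ is the pointer. All else is zero or empty. By
\S\ref{sec:choice}, this initialization takes $\Ord(N)$ time.

An event is carried out while the pointer is on its site, and it is entered in
register $0$ only. Information passes to higher levels when the pointer moves.
Let $h=h(i,i')$ be the number of levels with $c_k(i)\ne c_k(i')$. Since the
patches are nested, these levels are $k=0,\dots,h-1$. The pointer is moved from
$i$ to $i'$ in three steps.
\begin{itemize}
\item[(A)] For $k=0,\dots,h-1$ in turn, do the following if register $k$ contains
events. Add its increment to $\Delta\mu_{c_k(i)}$. In the $(k+1)$-cell of $i$,
list $c_k(i)$ and add the number of these events to the counter. Add the contents
of the register to register $k+1$, if that exists, and clear register $k$.
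\item[(B)] For each $k<h$ at which this counter is at least $B_k$, {\it commit}
the cell. That is, add $T_{cc'}\Delta\mu_{c'}$ to $F_c$ for every listed $c'$ and
every partner $c$ of $c'$. Then clear these $\Delta\mu_{c'}$, the list and the
counter.
\item[(C)] Set $G_k=F_{c_k(i')}+G_{k+1}$ for $k=h-1,\dots,0$.
\end{itemize}

At level $k$, we call an event {\it held} while it is in one of the registers
$0,\dots,k$. It is then {\it pending} while it is included in the $\Delta\mu$ of
its $k$-patch, and {\it committed} afterwards. Three properties hold between
pointer moves.
\begin{itemize}
\item[(i)] All events held at level $k$ occurred in the $k$-patch of the pointer.
\item[(ii)] Each $(k+1)$-cell contains fewer than $B_k$ events pending at level
$k$.
\item[(iii)] $F_c$ is the field (\ref{eq:T}) of the partners of $c$, evaluated
with their initial moments plus all committed increments. Moreover
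$G_k=\sum_{l\ge k}F_{c_l(i)}$, where $i$ is the pointer.
\end{itemize}
They hold initially and are preserved when an event is entered. A pointer move
preserves (i), because it empties the registers below $h$ and does not leave the
patches with $k\ge h$. Step (B) restores (ii) and maintains the first part of
(iii). It alters no $F_c$ at levels $k\ge h$, so step (C) restores the second
part.

Steps (A) and (C) cost $\Ord(1+h)$. A commit at level $k$ costs $\Ord(M_k^2)$ and
uses up at least $B_k$ events. Each event is committed at most once per level.
By Eq.~(\ref{eq:sums}), the total cost of all commits is therefore
\begin{equation}
\Ord\Bigl(\sum\nolimits_kM_k^2/B_k\Bigr)=\Ord(1)\quad\text{per event}.
\label{eq:commit}
\end{equation}

\subsection{Decision of a trial move}

For a move at site $i$, we first bring the pointer to $i$ and write $c=c_k(i)$. A
patch is not its own partner. By (i), no held event affects $\tilde\phi_{i,k}$,
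so (iii) gives
\begin{equation}
\tilde\phi_{i,k}=F_c+\sum\nolimits_{c'}T_{cc'}\Delta\mu_{c'},
\label{eq:pending}
\end{equation}
where $c'$ runs over the listed partners of $c$. These lie in at most $3^d$
cells. By (ii), the sum can be evaluated in $\Ord(B_k)$ time, and it represents
fewer than $3^dB_k$ events. Each event contributes a term
$\tilde K(x,x_j')q_j'-\tilde K(x,x_j)q_j$. Equation~(\ref{eq:wk}) and the relation
$\alpha=b(1+\rho)$ then give
\begin{equation}
|\tilde\phi_{i,k}(x)-F_c(x)|=\Ord(JB_kR_k^{-\alpha})=\Ord(JB_k^{-\rho}).
\label{eq:stale}
\end{equation}

For a move of two sites, we bring the pointer to $i$ and then to $j$. With
$h=h(i,j)$, the registers below $h$ are now empty, and $c_k(i)=c_k(j)$ for
$k\ge h$. Equations~(\ref{eq:pending}) and (\ref{eq:stale}) therefore hold for
both sites. The polynomial $\sum_kF_{c_k(i)}=G_h+\sum_{k<h}F_{c_k(i)}$ is formed
in $\Ord(1+h)$ time and takes the place of $G_0$ for site $i$.

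Given a work budget $t\ge1$, we estimate $\phi_{i,k}$ by
\begin{equation}
\begin{cases}
\text{direct summation}&(\Omega_k\le t),\\
\text{Eq.~(\ref{eq:pending})}&(B_k\le t<\Omega_k),\\
F_{c_k(i)}&(t<B_k).
\end{cases}
\end{equation}
The levels of the third kind are never visited: we start from $G_0(x)$ and
replace only the terms with $B_k\le t$. Since $B_k$ and $\Omega_k$ grow at least
geometrically, the work is $\Ord(t)$. The truncation error is bounded by
Eq.~(\ref{eq:tail}). The error due to pending events is bounded by the sum of
Eq.~(\ref{eq:stale}) over $B_k>t$, which is also $\Ord(Jt^{-\rho})$. We obtain an
estimate $\Delta_t$ with
\begin{equation}
|\Delta_t-\Delta\Ham|\le A_3J\,t^{-\rho}.
\label{eq:cert}
\end{equation}
For $t=N$ all levels are summed directly, and $\Delta_t=\Delta\Ham$.

We try $t=1,2,4,\dots$ until $|\Delta_t-\tau|>A_3Jt^{-\rho}$ or $t=N$, and accept
if $\Delta_t\le\tau$. By Eq.~(\ref{eq:cert}), this is precisely the Metropolis
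decision. With the same random numbers, the trajectory is identical to that of
the $\Ord(N^2)$ algorithm.

The estimates $\Delta_t$ do not depend on $\tau$, whose density is at most
$\beta$. Conditionally on the past and on the proposal, budget $t$ therefore
leaves the move undecided with probability at most $2A_3\beta Jt^{-\rho}$. The
expected work is at most a constant times
\begin{equation}
1+\sum_{s\ge0}2^s\min\{1,2A_3\beta J\,2^{-s\rho}\}
=\Ord\bigl((1+\beta J)^{1/\rho}\bigr).
\label{eq:decide}
\end{equation}
To see this, split the sum at $2^s=(2A_3\beta J)^{1/\rho}$. The two parts are
geometric series with ratios $2$ and $2^{1-\rho}<1$. The argument also covers a
Hastings factor, which only shifts $\tau$. It covers the Glauber rule as well,
for which $\tau$ has a logistic density bounded by $\beta/4$.

\subsection{Computational time}

By Eqs.~(\ref{eq:commit}) and (\ref{eq:decide}), the expected time for
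$N_{\rm t}$ trial moves from any initial configuration is
\begin{equation}
\Ord\Bigl(N+N_{\rm t}(1+\beta J)^{1/\rho}+\overline{\textstyle\sum h}\Bigr),
\label{eq:total}
\end{equation}
where the last term is the expected sum of $h$ over all pointer moves. A trial
move needs at most three pointer moves, and $h\le\Lambda$. By
Eq.~(\ref{eq:Lambda}), the last term is $\Ord(N_{\rm t}\log\log N)$ for any rule
of selecting sites.

In an ordinary row-by-row sweep, the pointer stays in a $k$-patch for at least
$r_k$ consecutive sites. For one sweep, Eq.~(\ref{eq:sums}) gives
\begin{equation}
\sum h\le\sum\nolimits_kN/r_k=\Ord(N).
\end{equation}
This completes the proof of result 3). The order $N$ is optimal, since a sweep
must visit every site.

The linear bound also holds for a sweep over a sublattice, because $h$ obeys the
triangle inequality. It holds as well if each move involves a second site within
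a bounded distance of the first. Indeed, only $\Ord(N/r_k)$ sites lie that close
to the boundary of a $k$-patch.

\section{Short-Range Interactions, Moving Particles and Periodic Boundaries}
\label{sec:scope}

Any function of $x-y$ that is homogeneous of degree $-\alpha$ and smooth away
from the origin satisfies Eq.~(\ref{eq:smooth}). This covers power-law couplings
of either sign, the Coulomb potential and the dipolar tensor. Exchange
interactions, anisotropies and external fields belong to $U$ and may be random.
Both models simulated in Ref.~\cite{Sasaki} are thus included. So are dilution
($q_i=0$) and positional disorder, because translation invariance was never used.

For charged or dipolar hard spheres, we choose the unit of length so that the
diagonal of a site is shorter than the core diameter. A site then holds at most
one particle, and at fixed density $N$ is proportional to the number of
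particles. The hard core is part of $U$, and proposals with $\Delta U=\infty$ are
rejected at once. A displacement or a rotation changes at most two sites. The
standard Metropolis simulation of such a fluid, with particles picked at random,
therefore takes $\Ord(\log\log N)$ expected amortized time per move.

In a periodic box, the Ewald-summed form of a homogeneous kernel is its
minimum-image value plus a term $L^{-\alpha}g((x-y)/L)$. The function $g$ is
smooth on $[-1/2,1/2]^d$ and independent of $L$. Equation~(\ref{eq:smooth})
therefore holds uniformly in $L$. Finally, the side of any cubic box can be made
a power of two by refining the grid of sites, which changes $N$ by a bounded
factor.

\section{Summary}
\label{sec:summary}

We have replaced the zero potential of the SCO method by a hierarchical
approximation, and represented only the remainder by random bonds. The resulting
formulae for internal energy, heat capacity and replica exchange are exact and
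cost $\Ord(N)$ for every $\alpha>0$. Their statistical losses are bounded by
Eqs.~(\ref{eq:v}), (\ref{eq:VarC}) and (\ref{eq:Pex}), and reducing these losses
costs only an arbitrarily small power of $1/\eps$. For three-dimensional dipolar
and Coulomb systems, the formulae of Ref.~\cite{Sasaki} cost $\Ord(N\log N)$ and
$\Ord(N^{5/3})$, respectively.

The hierarchy also gives the exact Metropolis dynamics. For sequential sweeps, it
extends the constant time per move from $\alpha>2d$~\cite{MJ} to all $\alpha>0$.
For an arbitrary order, it lowers the $\Ord(\log N)$ time of
Refs.~\cite{SGM,Gao,MCSJ} to $\Ord(\log\log N)$, with no truncation error. We do
not know whether this last factor can be removed.

The results require a smooth kernel and a bounded local density. They do not
cover long-range couplings with independent random signs, to which the methods of
Refs.~\cite{SM,MTD,MJ} apply. They concern the cost of a step and do not reduce
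critical slowing down. They are operation counts in exact arithmetic; a
floating-point code should take moments about the patch centers.

We have performed no simulations and make no claim about the size at which the
methods become faster than existing codes. The parameters (\ref{eq:par}) were
chosen to keep the derivation short, and they lead to large constants. For
example, $p=144$ for $d=\alpha=3$ and $\rho=2$, so the $\Ord(\log\log N)$ bound
is at present an asymptotic statement. Appendix~\ref{app:block} shows that a
linear-time sweep, the measurements and the exchange step are already obtained
with $p=7$ in this case.

\appendix

\section{Derivation of Eq.~(\ref{eq:VarC})}
\label{app:var}

We fix $S$ and put $f_e=W_e/a_e$, $y_e=n_e-a_e$ and $z_e=y_e^2-y_e-a_e$. Then
$\hat E=\Ham+\sum_ef_ey_e$ and $\hat v=\sum_ef_e^2(y_e+a_e)$, so that
\begin{align}
\hat C={}&(\Ham-E)^2+2(\Ham-E)\sum_ef_ey_e\nonumber\\
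&+2\sum_{e<e'}f_ef_{e'}y_ey_{e'}+\sum_ef_e^2z_e .
\end{align}
The second, third and fourth moments of $y_e$ are $a_e$, $a_e$ and $a_e+3a_e^2$.
It follows that $[z_e]_S=0$, $[y_ez_e]_S=0$ and $[z_e^2]_S=2a_e^2$. By
independence, the variables $y_e$, $y_ey_{e'}$ and $z_e$ all have mean zero and
are mutually uncorrelated. The mean of $\hat C$ is thus $(\Ham-E)^2$, and its
variance is
\begin{equation}
4(\Ham-E)^2v+4\sum_{e<e'}f_e^2f_{e'}^2a_ea_{e'}+2\sum_ef_e^4a_e^2 .
\end{equation}
Since $v=\sum_ef_e^2a_e$, the last two terms add up to $2v^2$.

\section{Lower Expansion Orders for Block-Ordered Sweeps}
\label{app:block}

Consider single-site sweeps that finish each dyadic cube before leaving it, as
the Morton order does. Let $p>2(2d-\alpha)$, and choose $1/2<\theta<1$ such that
$(1-\theta)p>2d-\alpha$. We replace the scales of \S\ref{sec:choice} by $R_k=2^k$
and $r_k=2^{\lfloor\theta k\rfloor}$.

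The first equality of Eq.~(\ref{eq:Taylor}) now gives
$\|K-\tilde K\|=\Ord(JR_k^{-\alpha-(1-\theta)p})$. Equations~(\ref{eq:wk}) and
(\ref{eq:tail}) therefore hold with
\begin{equation}
\rho=\frac{\alpha+(1-\theta)p}{d}-1>1 .
\end{equation}
Furthermore $M_k^2/\Omega_k=\Ord(2^{-kd(2\theta-1)})$ is summable, and so is
$1/r_k$. These are the only estimates on the scales that are needed for the
evaluation of $\tilde\Ham$, for drawing the graph, and in \S\ref{sec:EC} and
\S\ref{sec:rex}.

In step (B) we now commit at level $k$ whenever the pointer leaves a $k$-cell,
whatever the value of the counter. The pointer then also leaves a $k$-patch, so
$k<h$ as required. All events pending at level $k$ lie in the $k$-cell of the
pointer, which contains no partner of $c_k(i)$. The sum in Eq.~(\ref{eq:pending})
thus vanishes. We sum directly at the levels with $\Omega_k\le t$ and use
$F_{c_k(i)}$ at the others. Equations~(\ref{eq:cert}) and (\ref{eq:decide})
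follow as before.

Each cell and each patch is left at most once per sweep. The commits therefore
cost $\Ord(N\sum_kM_k^2/\Omega_k)=\Ord(N)$, and
$\sum h\le N\sum_kr_k^{-d}=\Ord(N)$. A sweep again takes
$\Ord(N(1+\beta J)^{1/\rho})$ expected time. In three dimensions, $p=7$ suffices
for dipolar interactions and $p=11$ for Coulomb interactions.

\end{document}
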